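\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Ac{{\cal A}}
\def\Bc{{\cal B}}
\def\Fc{{\cal F}}
\def\Hc{{\cal H}}
\def\Pc{{\cal P}}
\def\Cb{\mathbb{C}}
\def\d{\delta}
\def\lb{\lambda}
\def\Om{\Omega}
\def\ot{\otimes}
\def\hf{\tfrac12}
\def\tb{\mathbf{t}}
\def\sh{\mathbin{\#}}
\def\Id{\mathop{\rm Id}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{{\bf Rankin-Cohen Deformations\\ via an Ore Extension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of Connes
and Moscovici that the Rankin-Cohen brackets of an algebra with a
projective structure define a one-parameter family of associative
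deformations. Adjoining one variable replaces the Hopf action by an
action by derivations. A product formula for hypergeometric series then
embeds each deformation in an algebra whose associativity amounts to the
binomial theorem.
\end{abstract}

\section*{Introduction}

\noindent In~\cite{CMZ} P.~Cohen, Manin and Zagier summed the
Rankin-Cohen brackets of modular forms into a one-parameter family of
associative products. Connes and Moscovici~\cite{CM} carried this family
over to algebras acted upon by their Hopf algebra $\Hc_1$. We begin by
recalling their construction.

An action of $\Hc_1$ on an associative $\Cb$-algebra $\Ac$ provides two
derivations $Y$, $\d_1$ and an operator $X$ such that
\begin{equation}\label{act}
X(ab)=X(a)\,b+a\,X(b)+\d_1(a)\,Y(b)\,,\quad [Y,X]=X\,,\quad
[Y,\d_1]=\d_1\,.
\end{equation}
One writes $\d_{k+1}=[X,\d_k]$ and $S(X)=-X+\d_1Y$. A \textit{projective
structure} is such an action together with a \textit{quadratic
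differential} $\Om\in\Ac$, satisfying for all $a\in\Ac$ and $k\geq1$
\begin{equation}\label{proj}
(\d_2-\hf\,\d_1^2)(a)=\Om\,a-a\,\Om\,,\qquad \d_k(\Om)=0\,,\qquad
Y(\Om)=2\,\Om\,.
\end{equation}
(The last condition is used in~\cite{CM} without being listed in the
definition. The Appendix shows that it cannot be dropped.)
Let $\Om$ and $\Om^o$ also denote left and right multiplication by
$\Om$. Starting from $A_0=B_0=1$ and $A_{-1}=B_{-1}=0$, set
\begin{equation}\label{AB}
\begin{aligned}
A_{k+1}&=S(X)\,A_k-k\,\Om^o\,(Y-\tfrac{k-1}{2})\,A_{k-1}\,,\\
B_{k+1}&=X\,B_k-k\,\Om\,(Y-\tfrac{k-1}{2})\,B_{k-1}\,.
\end{aligned}
\end{equation}
With $(w)_k=w(w+1)\cdots(w+k-1)$, the brackets are
\begin{equation}\label{RC}
RC_n(a,b)=\sum_{k=0}^n\frac{A_k}{k!}\,(2Y+k)_{n-k}(a)\;
\frac{B_{n-k}}{(n-k)!}\,(2Y+n-k)_k(b)\,.
\end{equation}
For $\kappa\in\Cb$ the deformed product on $\Ac[[t]]$ is
\begin{equation}\label{fam}
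a*_t^\kappa b=\sum_{n\geq0}t^n\,
RC_n\big(\tb_n^\kappa(Y\ot1,1\ot Y)(a\ot b)\big)\,,
\end{equation}
where
\begin{equation}\label{tn}
\tb_n^\kappa(x,y)=\Big(-\frac14\Big)^n\sum_{0\leq j\leq n/2}\binom{n}{2j}
\frac{\binom{-\frac12}{j}\binom{\kappa-\frac32}{j}\binom{\frac12-\kappa}{j}}
{\binom{-x-\frac12}{j}\binom{-y-\frac12}{j}\binom{n+x+y-\frac32}{j}}\,.
\end{equation}
The main result of~\cite{CM}, its Theorem~10, asserts that these products
are associative. We shall give a direct proof (Theorem~\ref{main}).
\medskip

\noindent The original proof starts from the theorem of~\cite{CMZ},
extends it to modular Hecke algebras, and then shows that a family of
actions on these algebras detects all identities in an extended Hopf
algebra. The closed form (\ref{tn}) rests in turn on an identity of
Zagier, for which the survey~\cite{RTY} refers to his unpublished proof
and to a long one in Yao's thesis. For $\kappa=\frac12$, Bieliavsky, Tang
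and Yao~\cite{BTY} gave a second proof, by Fedosov quantization and a
similar faithfulness argument. For this value of $\kappa$ and the
classical brackets there are also proofs in the appendix of~\cite{TY} and,
through Racah polynomials, in~\cite{LP}.

The proof below assumes none of these results and treats all $\kappa$
together. It works on the given algebra, so that no faithfulness argument
is needed. In Section~1 we prove a scalar product formula, obtaining the
coefficients (\ref{tn}) from a single recurrence. In Section~2 we adjoin
to $\Ac$ a variable $\mu$ which makes $\d_1$ inner. Then $X+\mu Y$ extends
to a derivation, and (\ref{RC}) becomes the classical bracket of that
derivation. Section~3 combines the two facts.
\medskip

\noindent Several of the ideas have earlier sources. For commutative
algebras with $\d_1=0$, the adjunction of $\mu$ is Zagier's embedding of a
canonical Rankin-Cohen algebra in a standard one~\cite{Za}; see also the
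extension-restriction theorem of~\cite{CDMR}. The cancellation of
exponentials in Proposition~\ref{flat} is the mechanism behind the
invariance under inner perturbations in~\cite[\S2]{CM}. The embedding of
Section~3 is an algebraic form of the lifting of modular forms to
pseudodifferential operators in~\cite{CMZ}, and the product on its target
is the Jordanian deformation of~\cite{CGG}. What we add is the
noncommutative extension (Lemma~\ref{ore}) and a short derivation of the
coefficients (Lemma~\ref{coef}).

\tableofcontents

\section{The Product Formula}

This section involves only scalars. We fix $\kappa\in\Cb$, put
$\lb=\kappa-1$, and work over the field $K=\Cb(x,y)$. Let
\begin{equation}\label{F}
f_r(w)=\frac{(w)_r\,(w-\lb)_r}{r!\,(2w)_r}\,,\qquad
F_w(s)=\sum_{r\geq0}f_r(w)\,s^r\,,
\end{equation}
where $w$ is an indeterminate. We first record a form of the three-term
recurrence of the Legendre functions.

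\begin{lemma}\label{leg}
With $\displaystyle\gamma_w=\frac{w^2-\lb^2}{4(4w^2-1)}$, one has
$\;F_w=F_{w-1}+\hf\,s\,F_w+\gamma_w\,s^2F_{w+1}$.
\end{lemma}

\begin{proof}
The constant terms agree. For $r\geq1$, divide the coefficients of $s^r$
by $\frac{(w)_{r-1}(w-\lb)_{r-1}}{2(2w-1)\,r!\,(2w)_r}$. The assertion
becomes
\begin{multline*}
2(2w-1)(w+r-1)(w+r-1-\lb)=(w-1-\lb)(2w+r-2)(2w+r-1)\\
+(2w-1)\,r\,(2w+r-1)+(w+\lb)\,r(r-1)\,.
\end{multline*}
Both sides are quadratic in $r$ with leading coefficient $4w-2$, and they
agree at $r=0$ and at $r=1$.
\end{proof}

\begin{lemma}\label{coef}
One has
$\displaystyle\;F_x(s)=\sum_{n\geq0}\frac{(2y)_n}{n!}\,\tb_n^\kappa(x,y)\,
s^nF_{x+y+n}(s)$.
\end{lemma}

\begin{proof}
Since $F_w(0)=1$, there is a unique expansion
$$F_x=\sum_{n\geq0}d_n(y)\,(-s/4)^n\,F_{x+y+n}$$
with $d_n(y)\in K$. The $d_n$ are polynomials in the $f_r(x)$ and
$f_r(x+y+k)$. We may therefore set $y=0$, and uniqueness gives
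\begin{equation}\label{init}
d_0=1\,,\qquad d_n(0)=0\quad(n\geq1)\,.
\end{equation}
Apply Lemma~\ref{leg} to each $F_{x+y+n}$ and compare with the expansion
for $y-1$. With $\nu=\frac32-n-x-y$ and $d_{-1}=0$, we get
\begin{equation}\label{rec}
d_n(y-1)=d_n(y)-2\,d_{n-1}(y)
+\frac{(\nu+\frac12)^2-\lb^2}{\nu(\nu+1)}\;d_{n-2}(y)\,.
\end{equation}
A rational function of period $1$ in $y$ does not depend on $y$. By
induction on $n$, the conditions (\ref{init}) and (\ref{rec}) thus
determine the $d_n$, and it suffices to verify them for
$(-4)^n\frac{(2y)_n}{n!}\tb_n^\kappa(x,y)$. Writing out the binomial
coefficients in (\ref{tn}), this candidate is
\begin{equation}\label{cand}
\sum_{0\leq j\leq n/2}\frac{(2y)_n\;e_j}
{4^j\,j!\,(n-2j)!\,(x+\frac12)_j\,(y+\frac12)_j\,(\nu)_j}\,,\qquad
e_j=(\hf-\lb)_j\,(\hf+\lb)_j\,.
\end{equation}
It satisfies (\ref{init}). For $n=1$ it equals $2y$, in agreement with
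(\ref{rec}).

Let $n\geq2$. In the four terms of (\ref{rec}) the parameter $\nu$ of
(\ref{cand}) takes the values $\nu+1$, $\nu$, $\nu+1$, $\nu+2$. In the
last term we substitute
$$\big((\nu+\hf)^2-\lb^2\big)\,e_j=(\nu-j)(\nu+j+1)\,e_j+e_{j+1}\,,$$
and we then compare the coefficients of $e_j$ for $0\leq j\leq n/2$. Put
$$m=n-2j\,,\qquad N=2y+n-2\,,\qquad q=N-m+1=2y+2j-1\,.$$
After removal of the common factor
$$\frac{(2y)_{n-2}}{4^j\,j!\,m!\,(x+\frac12)_j\,(y+\frac12)_j\,(\nu)_{j+1}}\,,$$
the left side of (\ref{rec}) contributes $(2y-2)\,q\,\nu$. The right side
contributes
\begin{multline*}
N(N+1)(\nu+j)-2Nm\,\nu+\big[\,m(m-1)(\nu-j)+j\,(2x+2j-1)\,q\,\big]\\
=q(q-1)\,\nu+j\,q\,(N+m+2x+2j-1)\,.
\end{multline*}
(Terms outside the ranges of summation vanish through the factors $m$,
$m-1$ and $j$.) As $N+m+2x+2j-1=-2\nu$, this equals
$(q-1-2j)\,q\,\nu=(2y-2)\,q\,\nu$.
\end{proof}

\noindent We now introduce the homogeneous series
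$\phi_w(\xi,p)=p^{-w}F_w(-\xi/p)$ and the polynomials
\begin{equation}\label{P}
P_n(\xi,\eta)=\sum_{k=0}^n\frac{(-\xi)^k}{k!}\,(2x+k)_{n-k}\;
\frac{\eta^{n-k}}{(n-k)!}\,(2y+n-k)_k\,.
\end{equation}
Powers of $p$ are formal, and powers of $p+\eta$ are expanded in $\eta$ by
the binomial series.

\begin{proposition}\label{prod}
In $\,p^{-x-y}K[[\xi/p,\eta/p]]$ one has
\begin{equation}\label{pf}
\phi_x(\xi,p+\eta)\,\phi_y(\eta,p)=\sum_{n\geq0}\tb_n^\kappa(x,y)\,
P_n(\xi,\eta)\,\phi_{x+y+n}(\xi+\eta,p)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $L_u^\alpha=u\,\partial_u^2+\alpha\,\partial_u$, so that
$L_u^\alpha u^k=k(k-1+\alpha)\,u^{k-1}$. Comparing coefficients shows that
$$(L_\xi^{2w}+L_p^\kappa)\,\phi_w(\xi,p)=0\,,$$
and that the homogeneous polynomials of degree $n$ killed by
$L_\xi^{2x}+L_\eta^{2y}$ are exactly the multiples of $P_n$. Moreover, if
$h(u,v)$ is homogeneous of degree $d$ and is killed by
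$L_u^\alpha+L_v^\beta$, then the Leibniz rule and Euler's identity give
\begin{equation}\label{leib}
(L_u^\alpha+L_v^\beta)\big(h(u,v)\,g(u+v)\big)
=h(u,v)\,(L^{\alpha+\beta+2d}g)(u+v)\,.
\end{equation}
Set $L=L_\xi^{2x}+L_\eta^{2y}+L_p^\kappa$. Applying (\ref{leib}) with
$h=\phi_y(\eta,p)$, for which $\alpha+\beta+2d=\kappa$, we see that $L$
kills the left side of (\ref{pf}). Applying it with $h=P_n(\xi,\eta)$, for
which $\alpha+\beta+2d=2(x+y+n)$, we see that $L$ kills each
$P_n(\xi,\eta)\,\phi_{x+y+n}(\xi+\eta,p)$.

Now $L_p^\kappa$ preserves the degree in $(\xi,\eta)$, while
$L_\xi^{2x}+L_\eta^{2y}$ lowers it by one. The term of lowest degree of a
series killed by $L$ is therefore a multiple of some $P_n\,p^{-x-y-n}$.
By successive subtraction, (\ref{pf}) holds with certain $\tau_n\in K$ in
place of the $\tb_n^\kappa$. Setting $p=1$, $\eta=0$, $\xi=-s$ gives
$F_x=\sum_n\tau_n\frac{(2y)_n}{n!}s^nF_{x+y+n}$, whence
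$\tau_n=\tb_n^\kappa$ by Lemma~\ref{coef}.
\end{proof}

\section{Adjoining a Connection}

Let $\Ac$ carry a projective structure. We take $\Ac$ unital, adjoining if
necessary a unit killed by $X$, $Y$ and $\d_1$. Let $\Bc$ be the Ore
extension generated by $\Ac$ and an element $\mu$ subject to
\begin{equation}\label{rel}
a\,\mu-\mu\,a=\d_1(a)\,,\qquad a\in\Ac\,.
\end{equation}
As in any ring of differential operators, each element of $\Bc$ is
uniquely a finite sum $\sum\mu^kc_k$, and uniquely a finite sum
$\sum c'_k\,\mu^k$, with $c_k,c'_k\in\Ac$. We call $c_0$ and $c'_0$ its
constant terms, and denote by $\pi,\pi':\Bc\to\Ac$ the maps which extract
them.

\begin{lemma}\label{ore}
The derivation $Y$ extends to $\Bc$ with $Y(\mu)=\mu$, and there are
derivations $D$ and $\partial$ of $\Bc$ such that, for $a\in\Ac$,
\begin{align*}
D(a)&=X(a)+\mu\,Y(a)=-S(X)(a)+Y(a)\,\mu\,,&D(\mu)&=\hf\,\mu^2-\Om\,,\\
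\partial(a)&=0\,,&\partial(\mu)&=1\,.
\end{align*}
They satisfy $[Y,D]=D$ and $[\partial,D]=Y$.
\end{lemma}

\begin{proof}
The two expressions for $D(a)$ agree by (\ref{rel}). They define a
derivation $\Ac\to\Bc$, since
$$D(ab)=D(a)\,b+a\,X(b)+\big(\d_1(a)+\mu\,a\big)\,Y(b)=D(a)\,b+a\,D(b)\,.$$
A derivation $E:\Ac\to\Bc$ extends to $\Bc$, with a prescribed value
$E(\mu)$, provided that it respects (\ref{rel}):
$$E(\d_1a)=[E(a),\mu]+[a,E(\mu)]\,.$$
For $\partial$ this is trivial, and for $Y$ it is the relation
$[Y,\d_1]=\d_1$. For $D$ the two sides are
\begin{align*}
D(\d_1a)&=\d_1X(a)+\mu\,\d_1Y(a)+\mu\,\d_1(a)+\d_2(a)\,,\\
[D(a),\mu]+[a,D(\mu)]&=\d_1X(a)+\mu\,\d_1Y(a)+\mu\,\d_1(a)
+\hf\,\d_1^2(a)+[\Om,a]\,,
\end{align*}
and their equality is precisely the first condition in (\ref{proj}).
Finally, the two commutation relations are identities between derivations.
They hold on $\Ac$ and, since $Y(\Om)=2\Om$, on $\mu$.
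\end{proof}

\begin{proposition}\label{flat}
For all $a,b\in\Ac$, one has in $\Bc$
$$RC_n(a,b)=\sum_{k=0}^n\frac{(-D)^k}{k!}\,(2Y+k)_{n-k}(a)\;
\frac{D^{n-k}}{(n-k)!}\,(2Y+n-k)_k(b)\,.$$
\end{proposition}

\begin{proof}
The commutation relations give, for $c\in\Ac$,
\begin{equation}\label{low}
\partial D^k(c)=\sum_{i=0}^{k-1}D^{k-1-i}\,Y\,D^i(c)
=k\,D^{k-1}(Y+\tfrac{k-1}{2})(c)\,.
\end{equation}
Since $\d_1(\Om)=0$, the elements $\Om$ and $\mu$ commute, so that
$D(\mu^k)=k\,\mu^{k-1}(\frac12\mu^2-\Om)$. Evaluating on $\mu^kc$, resp.\
on $c\,\mu^k$, we obtain
$$\pi\,D=X\,\pi-\Om\,\pi\,\partial\,,\qquad
\pi'\,(-D)=S(X)\,\pi'+\Om^o\,\pi'\,\partial\,.$$
Both $\pi$ and $\pi'$ commute with $Y$, and
$D^{k-1}(Y+\frac{k-1}2)=(Y-\frac{k-1}2)D^{k-1}$. By (\ref{low}), the
operators $\pi'(-D)^k$ and $\pi D^k$ on $\Ac$ thus obey the recursions
(\ref{AB}). Hence
\begin{equation}\label{const}
A_k=\pi'\,(-D)^k\,,\qquad B_k=\pi\,D^k\qquad\text{on }\Ac\,.
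\end{equation}
Fix $n$, and for $0\leq k\leq n$ put
$$a_k=\frac{(-D)^k}{k!}\,(2Y+k)_{n-k}(a)\,,\qquad
b_k=\frac{D^k}{k!}\,(2Y+k)_{n-k}(b)\,.$$
By (\ref{low}), $\partial a_k=-\frac12a_{k-1}$ and
$\partial b_k=\frac12b_{k-1}$, with $a_{-1}=b_{-1}=0$. Taylor's formula
$u=\sum_i\pi'(\partial^iu)\,\mu^i/i!=\sum_i\mu^i\,\pi(\partial^iu)/i!$,
valid for every $u\in\Bc$, therefore gives modulo $s^{n+1}$
$$\sum_ks^ka_k\equiv\Big(\sum_ks^k\pi'(a_k)\Big)\,e^{-s\mu/2}\,,\qquad
\sum_ks^kb_k\equiv e^{s\mu/2}\,\Big(\sum_ks^k\pi(b_k)\Big)\,.$$
In the product of these two series the exponentials cancel. The
coefficient of $s^n$ yields
$\sum_ka_k\,b_{n-k}=\sum_k\pi'(a_k)\,\pi(b_{n-k})$, and by (\ref{const})
the right side is $RC_n(a,b)$.
\end{proof}

\section{Rankin-Cohen Deformations}

We first make precise when (\ref{fam}) is defined. For $\kappa=\frac12$ or
$\frac32$ only the term $j=0$ survives in (\ref{tn}). Then
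$\tb_n^\kappa=(-\frac14)^n$, and there is no condition. For the other
values of $\kappa$, the denominators in (\ref{tn}) have the linear factors
\begin{equation}\label{den}
x+c\,,\qquad y+c\,,\qquad x+y+c\,,\qquad
c\in\{\tfrac12,\tfrac32,\tfrac52,\ldots\}\,,
\end{equation}
and it is understood that these are invertible on $\Ac\ot\Ac$ for
$x=Y\ot1$, $y=1\ot Y$. In particular each $Y+c$ is then invertible on
$\Ac$. This requirement is unaffected by the adjunction of a unit.

\begin{theorem}[Connes-Moscovici]\label{main}
Let $\Ac$ be an algebra with a projective structure. For every
$\kappa\in\Cb$ for which it is defined, the product (\ref{fam}) is an
associative formal deformation of $\Ac$. In particular,
$\sum_nt^nRC_n$ is always associative.
\end{theorem}

\noindent The proof uses the following shorthand. We say that
$g(x,y)\,\xi^i\eta^j$ is a \textit{symbol} of the bilinear map
$$u\ot v\longmapsto\mathrm{mult}\,(D^i\ot D^j)\,g(Y\ot1,1\ot Y)\,(u\ot v)\,,$$
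where $\mathrm{mult}$ is the product of $\Bc$. We extend this by linearity
to polynomials in $\xi,\eta$, and then to series in $t$. For trilinear
maps, $\zeta$ stands for $D$ acting on the third argument. Maps with a
common symbol are equal. Since $D$ and $Y$ are derivations and $[Y,D]=D$,
we have two rules:
\begin{itemize}
\item[$1^0$.] applying $D$ to the value of a bilinear map multiplies its
symbol by $\xi+\eta$;
\item[$2^0$.] applying $Y$ to the value multiplies the part of degree $n$
in $(\xi,\eta)$ by $x+y+n$.
\end{itemize}

\begin{lemma}\label{jord}
The product
$\displaystyle\,u\sh v=\sum_{k\geq0}t^k\binom{-Y}{k}(u)\;D^k(v)\,$
on $\Bc[[t]]$ is associative.
\end{lemma}

\begin{proof}
This product has the symbol $(1+t\eta)^{-x}$. By $1^0$, the map
$u\sh(v\sh w)$ has the symbol $(1+t\eta+t\zeta)^{-x}(1+t\zeta)^{-y}$. By
$2^0$, the map $(u\sh v)\sh w$ has the symbol
$$\sum_{k\geq0}\binom{-x}{k}(t\eta)^k\,(1+t\zeta)^{-x-y-k}\,.$$
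The two series are equal by the binomial theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The values $\kappa=\frac12$ and $\frac32$ give the same product, so we may
assume $\kappa\neq\frac32$. The operators $f_r(Y)$ are then defined on
$\Ac$. Indeed, the factors $2w+2i$ of $(2w)_r$ cancel against $(w)_r$ in
(\ref{F}), leaving only denominators $w+c$ with $c$ as in (\ref{den}). For
$\kappa=\frac12$ no denominator is left, since $f_r(w)=(2w+r)_r/(4^rr!)$.
For the same reason, $f_r(x+y+n)$ is defined on $\Ac\ot\Ac$.

Consider the $\Cb[[t]]$-linear map $\Lambda:\Ac[[t]]\to\Bc[[t]]$ given by
$$\Lambda(a)=\sum_{r\geq0}(-tD)^r\,f_r(Y)(a)\,,\qquad a\in\Ac\,.$$
It reduces modulo $t$ to the inclusion, and so it is injective. We claim
that
\begin{equation}\label{hom}
\Lambda(a*_t^\kappa b)=\Lambda(a)\sh\Lambda(b)\,,\qquad a,b\in\Ac\,.
\end{equation}
Since $Y D^r=D^r(Y+r)$, the right side has the symbol
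$$\sum_{r\geq0}f_r(x)\,(-t\xi)^r\,(1+t\eta)^{-x-r}\;F_y(-t\eta)
=\phi_x(t\xi,1+t\eta)\,\phi_y(t\eta,1)\,.$$
By Proposition~\ref{flat}, the map $RC_n:\Ac\ot\Ac\to\Ac$ has the symbol
$P_n$. By $2^0$ it intertwines $x+y+n$ with $Y$, and hence $f_r(x+y+n)$
with $f_r(Y)$. Using $1^0$, the left side of (\ref{hom}) therefore has the
symbol
$$\sum_{n\geq0}\tb_n^\kappa(x,y)\,P_n(t\xi,t\eta)\,
\phi_{x+y+n}(t\xi+t\eta,1)\,.$$
The two symbols coincide by Proposition~\ref{prod}, which proves
(\ref{hom}).

Thus $\Lambda$ identifies $(\Ac[[t]],*_t^\kappa)$ with a subalgebra of the
associative algebra $(\Bc[[t]],\sh)$. Moreover $\Lambda(1)=1$ is the unit
for $\sh$, and $a*_t^\kappa b\equiv ab$ modulo $t$. The last assertion of
the theorem is the case $\kappa=\frac12$, with $t$ replaced by $-4t$.
\end{proof}

\begin{remark}
The universal deformation formula of~\cite[Cor.~13]{CM} is a special case
of Theorem~\ref{main}. In the notation of~\cite[\S3]{CM}, let
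$M=\widetilde{\Hc}_{\rm s}$, on which $\Hc_1$, $\alpha(\Pc)$ and
$\beta(\Pc)$ act by left multiplication. The tensor algebra of the
$\Pc$-bimodule $M$ has a projective structure with $\Om=Z_0$. Let $e$ be
the element $1\in M$, placed in tensor degree one. Then
$\Fc=\sum_nt^nRC_n(e,e)$, and associativity on the triple $(e,e,e)$ reads
$$(\Delta\ot\Id)(\Fc)\cdot(\Fc\ot1)=(\Id\ot\Delta)(\Fc)\cdot(1\ot\Fc)\,.$$
The counit identities express the fact that the unit is undeformed.
\end{remark}

\section{Appendix: The Weight of $\Omega$}

In~\cite{CM} the condition $Y(\Om)=2\Om$ enters through the relations
$[Y,\Theta]=2\Theta$ of \S2 and $Y(Z_0)=2Z_0$ of \S3. The following
example shows that the theorem fails without it. Take
$$\Ac=\Cb[u,v]\,,\qquad Y=u\,\partial_u\,,\qquad X=u\,\partial_v\,,\qquad
\d_k=0\,,\qquad\Om=1\,.$$
All the other conditions in (\ref{act}) and (\ref{proj}) hold. One finds
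$A_2=B_2=X^2-Y$ and $-A_3=B_3=X^3-X(3Y+1)$. For the product
$*=\sum_nt^nRC_n$ this gives, modulo $t^4$,
$$u*u=u^2-6t^2u^2\,,\qquad u*v=uv+2t\,u^2-8t^3u^2\,,$$
as well as
\begin{align*}
RC_1(u^2,v)&=4u^3\,,&RC_3(u^2,v)&=-32u^3\,,\\
RC_2(u,u^2)&=-16u^3\,,&RC_3(u,uv)&=-40u^3\,.
\end{align*}
The coefficient of $t^3$ is thus $-56u^3$ in $(u*u)*v$, and $-80u^3$ in
$u*(u*v)$.

\end{document}
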